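\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\polylog}{polylog}

\title{Exact set reconciliation in linear space\\ and sublogarithmic insertion time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to recover the symmetric difference of two sets from their sketches, when the sets differ in at most $D$ keys from a universe of size $U$. Sketches of linear size with constant insertion time fail on some inputs. Known sketches of that size that never fail need at least logarithmic insertion time when $U$ is polynomial in $D$, and this is unavoidable if keys are added to a linear sketch one at a time. We give a sketch of $\Oh(D\log U)$ bits that is correct on every input, has worst-case insertion time $\Oh(\sqrt{\log U})$, and is decoded in expected time $\Oh(D\sqrt{\log U})$. It rests on a random lossless expander whose neighbourhoods are unions of short walks, so that many keys can be moved by one word operation. With the same time bounds, we also obtain a sketch within a factor $1+\eps$ of the information-theoretic size that fails with probability $2^{-\Omega(D)}$.
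\end{abstract}

\section{Introduction}

In \emph{set reconciliation}, two sets $S$ and $T$ from a universe of size $U$ are summarized separately by short \emph{sketches}. Given only the two sketches and the promise $|S\sd T|\le D$, we must list $S\sd T$. A sketch should also be cheap to maintain while keys enter and leave its set. Most solutions are \emph{linear}: the XOR of the sketches of $S$ and $T$ is the sketch of $X=S\sd T$. Insertion and deletion are then the same operation, called \emph{toggling}, and the task is to recover a set of at most $D$ keys from its sketch.

Three quantities compete: the size of the sketch, the running time and the probability of failure. The last one matters when all pairs in a large collection are compared. It matters even more when the keys are chosen by somebody who knows the hash functions, since a probability bound for a fixed input then says nothing. We call a sketch \emph{exact} if it is decoded correctly for all sets of at most $D$ keys simultaneously. This paper asks how much time exactness costs when the size is $\Oh(D\log U)$ bits, which is optimal for $D\le U^{1-\Omega(1)}$.

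\subsection{Prior work}

The fastest probabilistic solutions use Invertible Bloom Lookup Tables (IBLTs) \cite{EG,GM,HPW}. Our starting point is the work of Belazzougui, Kucherov and Walzer \cite{BKW}. They show that a failing IBLT is usually wrong about few keys, and correct those keys with a BCH \emph{stash} of capacity $r=\Oh(\log U)$. The failure probability drops to $2^{-\Omega(r)}$, at the price of $\Oh(r)$ field multiplications per insertion. A different trade-off is given in \cite{FLOS}. Recent papers have concentrated on space. Write $\OPT=\log\binom UD$. Stuffed IBLTs \cite{KPW} use $(1+\eps)\OPT$ bits, with constant insertion time and polynomially small failure probability; see also \cite{XYZ}. Paper \cite{LXYZ} reduces the redundancy to $\Oh(D)$ bits with polylogarithmic insertion time. None of these sketches is exact.

Exact solutions come from error-correcting codes. Algebraic sketches \cite{MTZ,DORS} spend $\Theta(D)$ field operations per insertion. Buffering and fast polynomial arithmetic make this polylogarithmic in $D$ \cite{BPS}. The syndrome of a random expander code \cite{SS} has $\Oh(D\log U)$ bits and insertion time $\Oh(\log U)$, but its decoder scans the universe. Cheraghchi and Ribeiro \cite{CR} obtain fast decoding with $\Oh(D\log^2U)$ bits. For $D=U^\alpha$ with constant $0<\alpha<1$, we know of no earlier exact sketch of linear size with insertion time $o(\log U)$. Cell-sampling arguments \cite{Siegel,LNN} show that there is none if every update is applied to a linear sketch immediately.

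Alman and Yu \cite{AY} showed that bounds of this kind can be circumvented by processing updates in batches, which they do by fast matrix multiplication. We also use batches. Our difficulty is that a batch is scattered over a large table, so that there seems to be no work for its keys to share.

\subsection{Our contribution: overview}

We give an exact sketch of $\Oh(D\log U)$ bits with worst-case insertion time $\Oh(\sqrt{\log U})$ and expected decoding time $\Oh(D\sqrt{\log U})$ (Theorem~\ref{thm:main}). Even on adversarial inputs, decoding is correct and takes time $\Oh(DU^\eps)$. Using this sketch as a stash, we reach $(1+\eps)\OPT$ bits with failure probability $2^{-\Omega(D)}$ (Theorem~\ref{thm:space}). Table~\ref{tab} compares these bounds with earlier ones.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{lcccc}
\toprule
Method & Size (bits) & Insertion & Decoding & Failure\\
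\midrule
IBLT with stash \cite{BKW} & $1.23\,D\log U$ & $\Oh(r)$ & $\Oh(D)$ & $2^{-\Omega(r)}$\\
Stuffed IBLT \cite{KPW} & $(1+\eps)\OPT$ & $\Oh(1)$ & $\Oh(D)$ & $D^{-\Theta(1)}$\\
Liu et al.\ \cite{LXYZ} & $\OPT+\Oh(D)+r\polylog U$ & $\polylog U$ & $DU^{o(1)}$ & $2^{-r}$\\
BCH \cite{DORS} & $D\log U$ & $\Oh(D)$ & $\Oh(D^2\log U)$ & $0$\\
buffered algebraic \cite{BPS} & $\Oh(D\log U)$ & $\polylog D$ & $D\polylog U$ & $0$\\
expander code$^*$ \cite{SS} & $\Oh(D\log U)$ & $\Oh(\log U)$ & $\widetilde{\Oh}(U)$ & $0$\\
expander code$^*$ \cite{CR} & $\Oh(D\log^2U)$ & $\Oh(\log U)$ & $\Oh(D\log D\log U)$ & $0$\\
\midrule
Theorem~\ref{thm:main}$^*$ & $\Oh(D\log U)$ & $\Oh(\sqrt{\log U})$ & $\Oh(D\sqrt{\log U})$ & $0$\\
Theorem~\ref{thm:space}$^*$ & $(1+\eps)\OPT$ & $\Oh(\sqrt{\log U})$ & $\Oh(D\sqrt{\log U})$ & $2^{-\Omega(D)}$\\
\bottomrule
\end{tabular}
\caption{Sketches for set reconciliation. Field operations count as one step, and decoding times of randomized decoders are expected. The first row requires $r=\Oh(\log U)$. Rows marked $*$ assume a fixed expander, which a random choice provides with high probability.}
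\label{tab}
\end{table}

As in an expander code, each key toggles $\Theta(\log U)$ bits. We choose these bits along $\Theta(\sqrt{\log U})$ random walks, each of length $\Theta(\sqrt{\log U})$, in a graph of constant degree. Such walks are random enough to give lossless expansion. They are also cheap to describe: given its start, a walk takes $\Oh(\sqrt{\log U})$ bits. Hence $\Theta(\sqrt{\log U})$ walks that are currently in the same part of the graph fit in one word and can be advanced together. This construction is our main technical contribution.

Like the earlier expander sketches, ours is not explicit. A random choice of its hash functions is good with probability $1-\Oh(1/U)$, and a good choice works for all inputs.

Section~\ref{sec:prelim} fixes the model and recalls the tools we need. Section~\ref{sec:walk} constructs the expander, and Section~\ref{sec:worst} gives a worst-case decoder. Section~\ref{sec:main} combines them with an IBLT. Section~\ref{sec:space} treats near-optimal space, and Section~\ref{sec:signs} shows how to tell which set each reported key came from.

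\section{Set reconciliation with IBLTs and codes}
\label{sec:prelim}

\subparagraph{Model.}
The universe is $\U=[U]=\{1,\dots,U\}$ with $U=2^w-1$, and we use a word RAM with $w$-bit words. We fix a constant $0<\eps<1$, on which hidden constants may depend, and assume that $w$ is large enough and $w^2\le D\le U$. Logarithms are binary.

As in \cite{BKW}, hash functions are fully random, return $\Oh(w)$ bits in constant time, and are not charged to the sketch. We also use lookup tables of $\Oh(U^\eps)$ words, computable in $\Oh(U^\eps)$ time. These are read-only and shared by all sketches. If $U=D^{\Oh(1)}$, they take $o(D)$ words for small enough $\eps$.

\subparagraph{IBLTs and BCH syndromes.}
We use two linear sketches as black boxes. The first is the IBLT of \cite{HPW,BKW}, taken here with $2D$ cells of $w$ bits.

\begin{theorem}[{\cite[Theorem 2]{BKW}}, extending \cite{HPW}]
\label{thm:iblt}
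A key is toggled in the IBLT in constant time. Its procedure $\mathtt{decode}$ takes expected time $\Oh(D)$ and returns a set $Y$ of at most $4D$ keys. If the IBLT stores a fixed set $X$ with $|X|\le D$, then $\Pr[Y\ne X]=\widetilde{\Oh}(1/D)$, and $\Pr[|X\sd Y|>r]=2^{-\Omega(r)}$ for $r=o(D)$.
\end{theorem}

For the second, regard keys as nonzero elements of $GF(2^w)$. The \emph{BCH syndrome} of capacity $r$ is $C(X)=(\sum_{x\in X}x^i)_{i\in[2r]}$.

\begin{theorem}[\cite{DORS}, see also \cite{BKW}]
\label{thm:bch}
A procedure $\mathtt{decode\_BCH}$ recovers any set $X$ of at most $r$ keys from $C(X)$ in time $\Oh(r^2w^2)$.
\end{theorem}

On other inputs, we let $\mathtt{decode\_BCH}$ return $\varnothing$ if it exceeds this time or finds more than $r$ keys.

\subparagraph{Expanders.}
Functions $v_1,\dots,v_k$ on $\U$ assign to each key $x$ a set $\Gamma(x)=\{(i,v_i(x)):i\in[k]\}$ of $k$ \emph{cells}. Let $\Gamma(X)=\bigcup_{x\in X}\Gamma(x)$. We call $\Gamma$ an \emph{expander} of degree $k$ and capacity $D$ if
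\[
|\Gamma(X)|\ge\tfrac{15}{16}\,k|X|\qquad\text{for all }X\subseteq\U\text{ with }|X|\le 2D.
\]
A cell is \emph{private} in $X$ if exactly one key of $X$ has it. The \emph{parity table} $W(X)$ has one bit per cell, the parity of the number of keys of $X$ that have this cell. It is a linear sketch. The next lemma is standard in the theory of expander codes \cite{SS}.

\begin{lemma}
\label{lem:exp}
Let $\Gamma$ be an expander of degree $k$ and capacity $D$.
\begin{enumerate}
\item[(i)] Every nonempty set of at most $2D$ keys has a private cell. In particular, distinct sets of at most $D$ keys have distinct parity tables.
\item[(ii)] Let $|Z|\le D$. Suppose that $F\subseteq\U$ contains every key of $Z$ with more than $k/2$ cells private in $Z$, and that every key of $F$ has more than $k/2$ cells in $\Gamma(Z)$. Then $|Z\sd F|\le|Z|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|Z|\le2D$. A cell shared by $q\ge2$ keys of $Z$ accounts for $q\le2(q-1)$ incidences. So the number of incidences between $Z$ and cells that are not private is at most $2(k|Z|-|\Gamma(Z)|)\le k|Z|/8$. This gives a private cell if $Z\ne\varnothing$, and then $W(Z)\ne0$. Linearity yields the rest of (i).

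In (ii), if $Z$ is empty then so is $F$, so assume $Z\neq\varnothing$. Each key of $Z\setminus F$ has at least $k/2$ cells that are not private, hence $|Z\setminus F|\le|Z|/4$. Take $F'\subseteq F\setminus Z$ of size $\min(|Z|,|F\setminus Z|)$. Then
\[
\tfrac{15}{16}\,k(|Z|+|F'|)\le|\Gamma(Z\cup F')|\le k|Z|+\tfrac k2|F'|,
\]
so $|F'|\le|Z|/7$. Therefore $F'=F\setminus Z$, and $|Z\sd F|\le(\frac14+\frac17)|Z|$.
\end{proof}

\section{Faster Insertion for Expander Sketches}
\label{sec:walk}

In this section we construct an expander with the same asymptotic parameters as a random one, whose parity table can be updated in much less time than its degree.

\begin{theorem}
\label{thm:walk}
There is a random assignment $\Gamma$ of degree $L=\Theta(w)$ with $\Oh(Dw)$ cells such that:
\begin{enumerate}
\item[(i)] With probability at least $1-1/U$, it is an expander of capacity $D$.
\item[(ii)] For every outcome, any list of $n$ keys can be toggled in the parity table in time $\Oh((n+D)\sqrt w)$, using $\Oh(n+D)$ words of working space. The cells of one key can be listed in time $\Oh(w)$.
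\end{enumerate}
\end{theorem}

We call this parity table a \emph{walk table} of capacity $D$.

\subsection{The issue of locality}

It is tempting to place all cells of a key in a few words. The following cell-sampling argument, in the manner of \cite{Siegel,LNN}, rules this out. We include it to explain why the theorem concerns lists of keys.

\begin{proposition}
\label{prop:local}
Let $D\le U^{1-\eps}$. In any exact linear sketch of $m=\Oh(D)$ words, toggling some key changes $\Omega(w)$ words.
\end{proposition}

\begin{proof}
Suppose each key changes at most $k$ words, and let $m'=\lfloor\eps D/4\rfloor$. Since $2^{mw}\ge\binom UD\ge U^{\eps D}$, we have $m\ge m'$. We may assume $k\le m'/2$. A random set of $m'$ words contains all words changed by a given key with probability at least $(m'/(2m))^k$. So some set of $m'$ words does this for $N\ge U(m'/(2m))^k$ keys. Exactness gives $\binom ND\le2^{m'w}$, whence $N\le D2^{\eps w/4}$. Thus $(2m/m')^k\ge U^{\eps/2}$, while $2m/m'=\Oh(1)$.
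\end{proof}

\subsection{Proof Outline}

\begin{itemize}
\item In Section~\ref{sec:def} we define the cells of a key by walks in a product graph. A vertex consists of a long \emph{block} number and a short \emph{offset}, and the two move independently.
\item In Section~\ref{sec:repeats} we prove expansion. Each prescribed visit of a walk to an occupied vertex costs a small constant factor in probability, as it would for independent cells.
\item In Section~\ref{sec:packets} we show how to advance many walks at once. Walks are stored with their current block, so the block number need not be written down, and the rest fits in $\Oh(\sqrt w)$ bits.
\item In Section~\ref{sec:proof} we give the algorithm and count its operations.
\end{itemize}

\subsection{Defining the Cells}
\label{sec:def}

For a regular undirected multigraph, let $P$ be its normalized adjacency matrix, and let $J$ be the orthogonal projection onto constant vectors. For each $a$, the Margulis--Gabber--Galil graph is an $8$-regular graph on $\Z_a^2$ with $\|P-J\|\le5\sqrt2/8<1$, whose neighbours are given by fixed affine maps \cite[Theorem 8.2]{HLW}. A constant power of it is a graph $G_a$ of constant degree $d$ with $\|P-J\|\le2^{-33}$. The $\sigma$th neighbour $N_a(p,\sigma)$ of a vertex $p$ is computable in constant time.

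Set
\[
\ell=\lceil\sqrt w\rceil,\qquad t=3\ell,\qquad L=t\ell\ge3w,\qquad b=\lceil\sqrt\ell\rceil,
\]
and let $a$ be the least positive integer with $a^2b^2\ge2^{34}D$. Then $a^2b^2=\Theta(D)$ and $a^2=\Theta(D/\ell)$. Let $G$ be the graph on $V=\Z_a^2\times\Z_b^2$ in which the \emph{move} $(\sigma,\tau)\in[d]^2$ leads from $(p,o)$ to $(N_a(p,\sigma),N_b(o,\tau))$. Here $p$ is the block and $o$ the offset. The matrix of $G$ is the tensor product of those of $G_a$ and $G_b$, so it also satisfies $\|P-J\|\le2^{-33}$.

For $i\in[t]$, a hash function $g_i$ assigns to each key $x$ a uniform start vertex and $\ell-1$ uniform moves, all independent. They define a walk $v_{i,1}(x),\dots,v_{i,\ell}(x)$ in $G$. We put
\[
\Gamma(x)=\{(i,j,v_{i,j}(x)):i\in[t],\ j\in[\ell]\}.
\]
There are $L|V|=\Oh(Dw)$ cells. We store the parity table as one bit string, in which the $b^2$ bits with the same $i$, $j$ and block $p$ are consecutive. We denote them by $W[i,j,p]$. They can be read or written in constant time.

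\subsection{Bounding Repeated Cells}
\label{sec:repeats}

We need the hitting property of expander walks, which goes back to \cite{AKS}; see \cite[Section 3]{HLW}.

\begin{lemma}
\label{lem:hit}
Let $v_1,\dots,v_\ell$ be a random walk in $G$ with uniform start. Let $I\subseteq[\ell]$, and for $j\in I$ let $B_j\subseteq V$ have size at most $2D$. Then $\Pr[v_j\in B_j\text{ for all }j\in I]\le2^{-32|I|}$.
\end{lemma}

\begin{proof}
Let $\Pi_j$ be the coordinate projection onto $B_j$, and let $u$ be the positive constant unit vector. Since $|B_j|/|V|\le2^{-33}$, we have $\|\Pi_ju\|^2\le2^{-33}$. As $J=uu^{\mathsf T}$, for $j<j'$ in $I$ we get
\[
\|\Pi_jP^{j'-j}\Pi_{j'}\|\le\|\Pi_jJ\Pi_{j'}\|+\|P^{j'-j}-J\|\le2^{-33}+2^{-33}=2^{-32}.
\]
For nonempty $I=\{j_1<\dots<j_q\}$, the probability in question is
\[
u^{\mathsf T}\Pi_{j_1}P^{j_2-j_1}\Pi_{j_2}\cdots P^{j_q-j_{q-1}}\Pi_{j_q}u\le2^{-33}\cdot2^{-32(q-1)}.\qedhere
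\]
\end{proof}

\begin{lemma}
\label{lem:repeat}
For a fixed set $X$ of $s\le2D$ keys, $\Pr[|\Gamma(X)|<\frac{15}{16}Ls]\le2^{-Ls}$.
\end{lemma}

\begin{proof}
Call $(x,i,j)\in X\times[t]\times[\ell]$ a \emph{repeat} if $v_{i,j}(x)=v_{i,j}(y)$ for some $y\in X$ with $y<x$. There are exactly $Ls-|\Gamma(X)|$ repeats.

Fix a set $I$ of triples, and reveal the walks one at a time in increasing order of keys. When the $i$th walk of $x$ is revealed, the sets $B_j=\{v_{i,j}(y):y\in X,\ y<x\}$ are already determined, and the walk is independent of everything revealed so far. Applying Lemma~\ref{lem:hit} to each walk in turn, we see that all triples of $I$ are repeats with probability at most $2^{-32|I|}$.

If $|\Gamma(X)|<\frac{15}{16}Ls$, this happens for some $I$ with $|I|>Ls/16$. There are at most $2^{Ls}$ choices of $I$, so the probability is at most $2^{Ls}2^{-2Ls}$.
\end{proof}

\subsection{Moving Many Walks at Once}
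\label{sec:packets}

We distribute packed items among lists by table lookup. This technique is known from $\Oh(n\sqrt{\log n})$-time algorithms for counting inversions \cite{CP} and building wavelet trees \cite{BGKS}.

A \emph{token} consists of the current offset of a walk and the list of its $\ell-1$ moves. It has a fixed length of $\theta=\Theta(\ell)$ bits. Let
\[
m=\lfloor\eps w/(4\theta)\rfloor=\Theta(\ell).
\]
A \emph{packet} is a sequence of at most $m$ tokens together with their number. It takes at most $\eps w/3$ bits. A \emph{queue} is a list of packets in which all but the last hold exactly $m$ tokens.

\begin{lemma}
\label{lem:packet}
The following operations on a packet $\pi$ take constant time.
\begin{itemize}
\item $\mathtt{mask}(\pi)$ returns $b^2$ bits, one for each offset, giving the parity of the number of tokens of $\pi$ with that offset.
\item $\mathtt{split}(\pi,j,\sigma)$ returns the packet of those tokens whose $j$th move has first component $\sigma$. If that move is $(\sigma,\tau)$, the offset $o$ of the token is replaced by $N_b(o,\tau)$.
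\item $\mathtt{append}(Q,\pi)$ adds the tokens of $\pi$ to a queue $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
The first two operations have $\Oh(2^{\eps w/3}\ell d)$ possible arguments, and do not depend on the block or on the hash functions. We tabulate them. For the third, we fill the last packet of $Q$ with as many tokens of $\pi$ as fit, and put any remaining tokens in one new packet. This takes a constant number of shifts and masks.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:walk}}
\label{sec:proof}

By Lemma~\ref{lem:repeat} and $L\ge3w$, the assignment $\Gamma$ fails to be an expander with probability at most $\sum_{s\ge1}U^s2^{-Ls}\le\sum_{s\ge1}U^{-2s}\le1/U$. This proves (i).

\begin{figure}[ht]
\hrule\smallskip
\begin{tabbing}
\quad\=\quad\=\quad\=\quad\=\quad\=\kill
\textbf{Algorithm} $\mathtt{toggleBatch}(x_1,\dots,x_n)$:\\
\>\textbf{for} $i\in[t]$ \textbf{do}\\
\>\>$Q[p]\gets$ empty queue, for every block $p$\\
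\>\>\textbf{for} $x=x_1,\dots,x_n$ \textbf{do}\\
\>\>\>read the start $(p,o)$ and the moves from $g_i(x)$\\
\>\>\>append the token $(o,\text{moves})$ to $Q[p]$\\
\>\>\textbf{for} $j=1,\dots,\ell$ \textbf{do}\\
\>\>\>$Q'[p]\gets$ empty queue, for every block $p$\\
\>\>\>\textbf{for} every block $p$ and every packet $\pi$ of $Q[p]$ \textbf{do}\\
\>\>\>\>$W[i,j,p]\gets W[i,j,p]\oplus\mathtt{mask}(\pi)$\\
\>\>\>\>\textbf{if} $j<\ell$ \textbf{then for} $\sigma\in[d]$ \textbf{do}\\
\>\>\>\>\>$\mathtt{append}(Q'[N_a(p,\sigma)],\mathtt{split}(\pi,j,\sigma))$\\
\>\>\>$Q\gets Q'$
\end{tabbing}
\hrule
\caption{Toggling a list of keys in a walk table $W$.}
\label{fig:batch}
\end{figure}

For (ii), consider the algorithm in Figure~\ref{fig:batch}. Fix $i$. At the start of round $j$, each entry $x$ of the list is represented by one token. If $v_{i,j}(x)=(p,o)$, this token lies in $Q[p]$ and has offset $o$. This holds for $j=1$ by construction, and $\mathtt{split}$ and $\mathtt{append}$ preserve it. So round $j$ toggles the cell $(i,j,v_{i,j}(x))$ once for each entry $x$, as required.

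However the tokens are distributed, the queues contain at most $n/m+a^2=\Oh((n+D)/\ell)$ packets. By Lemma~\ref{lem:packet}, this bounds the time of a round up to a constant factor. It also bounds the working space, since the packets of $Q$ and $Q'$ can be allocated from two arrays used in turn. Creating the tokens and running all $\ell$ rounds therefore takes time $\Oh(n+D)$. There are $t=\Oh(\sqrt w)$ values of $i$, which gives the stated bound. Finally, the cells of a single key are listed by following its walks, in time $\Oh(L)$. \qed

\section{Worst-case decoding}
\label{sec:worst}

A walk table determines the stored set, but the usual decoder examines every possible key. We shorten this search by first reducing the universe, an idea used for sparse recovery in \cite{PS}. The last step below is a voting decoder of the kind used in \cite{BGIKS,CR}.

\subparagraph{Small universes.}
Suppose that $\Gamma$ is an expander and that the table stores a set $X\subseteq[U']$ with $|X|\le D$. In one round, compute the set $F$ of keys in $[U']$ for which more than $L/2$ cells hold a one, and then toggle all of $F$. If $Z$ is the set stored before the round, then every private cell of $Z$ holds a one, and every cell holding a one lies in $\Gamma(Z)$. By Lemma~\ref{lem:exp}(ii), the round at least halves the stored set. After $\lfloor\log D\rfloor+1$ rounds this set is empty, and $X$ is the symmetric difference of the sets $F$. The total time is $\Oh(U'w^2)$.

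Let $c=\lceil4/\eps\rceil$. If $D>U^{1-3/c}$, we define $R(X)$ to be the walk table of $X$ and take $U'=U$. Decoding then takes time $\Oh(DU^{3/c}w^2)=\Oh(DU^\eps)$.

\subparagraph{Reducing the universe.}
Now let $D\le U^{1-3/c}$. Put $K=2^{\lceil w/c\rceil}$ and $k=64c$, and choose hash functions $f_1,\dots,f_k:\U\to[2DK]$. Within a set of at most $2D$ keys, each hash value is a repeat with conditional probability at most $1/K$. The count in Lemma~\ref{lem:repeat} shows that these functions define an expander of capacity $D$, except with probability
\[
\sum_{s\ge1}U^s2^{ks}K^{-ks/16}\le\sum_{s\ge1}(2^kU^{-3})^s=\Oh(1/U).
\]

Cut each key $x$, padded with zeros, into $c$ pieces $x^{(1)},\dots,x^{(c)}$ of $\log K$ bits. Let
\[
\psi(x)=\{(i,j,f_i(x),x^{(j)}):i\in[k],\ j\in[c]\},
\]
and let $\psi(X)$ be the symmetric difference of the sets $\psi(x)$ over $x\in X$. There are $U'=2kcDK^2=\Oh(DU^{2/c})$ possible tuples. Since $U'\le U$, we may identify them with the keys in $[U']$. We define $R(X)$ to be a walk table of capacity $kcD$ storing $\psi(X)$. This is a linear sketch of $X$, and toggling a key means toggling $kc=\Oh(1)$ tuples.

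To decode, first recover $\psi(X)$ as above, in time $\Oh(U'w^2)$. Then compute the array
\[
E[i,v]=\bigoplus_{x\in X:\ f_i(x)=v}x\qquad(i\in[k],\ v\in[2DK]).
\]
This is possible because the $j$th piece of $E[i,v]$ is the XOR of the last entries of the tuples $(i,j,v,\cdot)\in\psi(X)$.

We again proceed in rounds. Let $F$ be the set of keys $y$ such that $E[i,f_i(y)]=y$ for more than $k/2$ indices $i$, and toggle all of $F$ in $E$. One scan of $E$ finds $F$ in time $\Oh(DK)$; listing each $y$ only at its least such index avoids duplicates. Let $Z$ be the set stored in $E$ before the round. A private cell of $Z$ holds its key, and a cell holding a key is nonzero and so belongs to some key of $Z$. Thus Lemma~\ref{lem:exp}(ii) applies, and $\lfloor\log D\rfloor+1$ rounds recover $X$. Together with Theorem~\ref{thm:walk}, this proves the following.

\begin{theorem}
\label{thm:worst}
The linear sketch $R$ takes $\Oh(Dw)$ bits. A list of $n$ keys is toggled in it in time $\Oh((n+D)\sqrt w)$, using $\Oh(n+D)$ words. With probability $1-\Oh(1/U)$ over its hash functions, a deterministic procedure $\mathtt{decode\_R}$ recovers every set of at most $D$ keys from its sketch, in time $\Oh(DU^\eps)$.
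\end{theorem}

On other inputs we stop $\mathtt{decode\_R}$ when it reaches this time bound.

\section{IBLT with exact verification}
\label{sec:main}

The sketch of \cite{BKW} consists of an IBLT, a stash, and a checksum that detects most wrong answers. We replace the checksum by a walk table, which detects all of them, and add $R$ as a last resort. Our sketch $\Sk$ thus has four components:
\begin{itemize}
\item the IBLT $\Sk.A$ of Theorem~\ref{thm:iblt};
\item a BCH syndrome $\Sk.C$ of capacity $r=\Theta(w)$, where $r$ is large enough that Theorem~\ref{thm:iblt} gives $\Pr[|X\sd Y|>r]\le1/U$ (note that $r=o(D)$);
\item a walk table $\Sk.W$ of capacity $D$;
\item the sketch $\Sk.R$ of Theorem~\ref{thm:worst}.
\end{itemize}
We call the hash functions of $\Sk.W$ and $\Sk.R$ \emph{good} if the events in Theorems~\ref{thm:walk}(i) and~\ref{thm:worst} hold. The hash functions of the IBLT are chosen independently of them.

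\subparagraph{Insertion.}
A list of $\Oh(D)$ keys can be toggled in all four components in time $\Oh(D\sqrt w)$ and with $\Oh(D)$ words. For $\Sk.C$ this is shown in the Appendix. We obtain a worst-case bound in the usual way (see \cite{AY}). Keep two buffers of $D$ keys each. An insertion writes its key into the first buffer and performs $\Oh(\sqrt w)$ steps of the procedure that toggles the second. With a suitable constant, this procedure has finished by the time the first buffer is full. We then clear the second buffer and exchange the two.

Before a sketch is sent or decoded, we process both buffers completely, in time $\Oh(D\sqrt w)$. The result is a linear function of the stored set. So the sketch of $S\sd T$ is obtained from those of $S$ and $T$ by XOR, in time $\Oh(D)$.

\begin{figure}[ht]
\hrule\smallskip
\begin{tabbing}
\quad\=\kill
\textbf{Algorithm} $\mathtt{verify}(Y)$:\\
\>\textbf{return} $|Y|\le D$ \textbf{and} $W(Y)=\Sk.W$\qquad ($W(Y)$ is computed by $\mathtt{toggleBatch}$)\\[1ex]
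\textbf{Algorithm} $\mathtt{report}(\Sk)$:\\
\>1.\ $Y\gets\mathtt{decode}(\Sk.A)$;\quad\textbf{if} $\mathtt{verify}(Y)$ \textbf{then return} $Y$\\
\>2.\ $Y\gets Y\sd\mathtt{decode\_BCH}(\Sk.C\oplus C(Y))$;\quad\textbf{if} $\mathtt{verify}(Y)$ \textbf{then return} $Y$\\
\>3.\ \textbf{return} $\mathtt{decode\_R}(\Sk.R)$
\end{tabbing}
\hrule
\caption{Decoding. If steps 1 and 2 have run for $DU^\eps$ time, we jump to step 3.}
\label{fig:report}
\end{figure}

\subparagraph{Decoding.}
Figure~\ref{fig:report} shows the decoder. Assume that the hash functions are good and that the stored set $X$ has at most $D$ keys. By Lemma~\ref{lem:exp}(i), $\mathtt{verify}(Y)$ holds exactly when $Y=X$. By Theorem~\ref{thm:worst}, step 3 returns $X$. So the answer is correct whatever the IBLT does, and the time is always $\Oh(DU^\eps)$.

Now fix $X$ and take expectations over the hash functions of the IBLT. The jump increases the running time by at most a constant factor, so we may ignore it. Step 1 takes expected time $\Oh(D\sqrt w)$. Step 2 takes time $\Oh(D\sqrt w+w^4)$ and is reached with probability $\widetilde{\Oh}(1/D)$. Since $D\ge w^2$, we have $w^4\cdot\widetilde{\Oh}(1/D)\le D(\log w)^{\Oh(1)}=\Oh(D\sqrt w)$. Step 3 is reached only if the IBLT is wrong about more than $r$ keys. This has probability at most $1/U$, so step 3 contributes $\Oh(D)$. We have proved our main result.

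\begin{theorem}
\label{thm:main}
Let $w^2\le D\le U$. The hash functions of $\Sk.W$ and $\Sk.R$ are good with probability $1-\Oh(1/U)$. For every good choice:
\begin{itemize}
\item $\Sk$ takes $\Oh(D\log U)$ bits, including the buffers and the working space for insertions;
\item inserting or deleting a key takes time $\Oh(\sqrt{\log U})$ in the worst case;
\item for every stored set $X$ with $|X|\le D$ and every choice of the hash functions of the IBLT, $\mathtt{report}$ returns $X$, in time $\Oh(DU^\eps)$;
\item for every fixed such $X$, $\mathtt{report}$ takes time $\Oh(D\sqrt{\log U})$ in expectation over the hash functions of the IBLT.
\end{itemize}
\end{theorem}

In particular, $S\sd T$ is recovered from the sketches of $S$ and $T$ for all pairs with $|S\sd T|\le D$.

\section{Near-optimal space}
\label{sec:space}

The insertion time in Theorem~\ref{thm:main} does not grow with the capacity. We can therefore afford a stash for a constant fraction of all keys, and a very simple main table suffices. The table below uses quotienting, as in \cite{KPW}, and parity bitmaps, as in \cite{PBS}. In this section we assume $w^3\le D\le U^{1-\eps}$, and that a random bijection $\rho:\U\to\{0,\dots,U-1\}$ and its inverse can be evaluated in constant time.

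\subparagraph{The stash.}
We use the sketch of Theorem~\ref{thm:main} with capacity $\lceil\eta D\rceil$ and fixed good hash functions. As $\log(U/D)\ge\eps\log U$, we can choose the constant $\eta>0$ so that it takes at most $\frac\eps4D\log(U/D)$ bits.

\subparagraph{The main table.}
Let $\mu\ge8/\eps$ be a large integer constant, $\kappa=\lceil(1+\eps/2)\mu\rceil$ and $B=\lceil D/\mu\rceil$. A key $x$ has \emph{bucket} $\rho(x)\bmod B$ and \emph{quotient} $q(x)=\lfloor\rho(x)/B\rfloor$, which together determine it. The quotient is a vector of $\Lambda=\log(U/D)+\Oh(1)$ bits. A hash function also gives $x$ a \emph{signature} $\chi(x)\in\F_2^\kappa$.

Each bucket stores, for each of the $2^\kappa$ signatures, the parity of the number of its keys with that signature. It also stores the binary $\kappa\times\Lambda$ matrix $\sum_x\chi(x)q(x)^{\mathsf T}$, summed over its keys. The table is linear, and toggling takes constant time. Its size is
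\[
B(\kappa\Lambda+2^\kappa)\le\bigl(1+\tfrac58\eps+o(1)\bigr)D\log(U/D).
\]
Together with the stash, this is at most $(1+\eps)D\log(U/D)\le(1+\eps)\log\binom UD$.

To decode a bucket, list the signatures of odd parity. If they are linearly independent, solve for one quotient per signature and output the resulting keys. If they are dependent, or if no valid keys result, output nothing. This takes constant time. Let $Y$ be the set of all keys output.

\begin{lemma}
\label{lem:front}
For large enough $\mu$ and any fixed stored set $X$ with $|X|\le D$, we have $\Pr[|X\sd Y|>\eta D]=2^{-\Omega(D)}$.
\end{lemma}

\begin{proof}
Define the \emph{nullity} of a bucket as its number of keys minus the rank of their signatures, and let $\xi$ be the sum of all nullities. A bucket of nullity zero is decoded correctly. A bucket of nullity $\nu\ge1$ holds at most $\kappa+\nu$ keys and outputs at most $\kappa$. Hence $|X\sd Y|\le(2\kappa+1)\xi$.

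Note that $\xi$ counts the keys whose signature is spanned by those of smaller keys in the same bucket. Given the bucket of a key, the number of other keys of $X$ in it is hypergeometric, with mean at most $D(\lceil U/B\rceil-1)/(U-1)\le D/B\le\mu$. The Chernoff bound holds for this distribution, so the number exceeds $(1+\eps/4)\mu$ with probability at most $e^{-\eps^2\mu/48}$. Otherwise, the signature of the key is spanned by theirs with probability at most $2^{-\eps\mu/4}$. Thus
\[
\mathbb E[\xi]\le D\bigl(e^{-\eps^2\mu/48}+2^{-\eps\mu/4}\bigr)\le\gamma D,\qquad\text{where }\gamma=\frac{\eta}{2(2\kappa+1)},
\]
once $\mu$ is large enough.

Changing the pair $(\rho(x),\chi(x))$ of one key changes $\xi$ by at most one. Reveal these pairs for $x\in X$ one at a time. For any two values of the next pair, the remaining pairs can be coupled, by exchanging two values of $\rho$, so that at most two keys of $X$ are affected in total. The Doob martingale of $\xi$ therefore has differences at most $2$. Azuma's inequality gives $\Pr[\xi>2\gamma D]\le e^{-\gamma^2D/8}$, and the lemma follows.
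\end{proof}

Every key is toggled in both the main table and the stash. To decode, compute $Y$ and toggle its $\Oh(D)$ keys in the stash, which then stores $X\sd Y$. Run $\mathtt{report}$, and return the symmetric difference of its answer and $Y$. The set $Y$ is independent of the hash functions of the IBLT in the stash. So if $|X\sd Y|\le\eta D$, the result is $X$ and the expected time is $\Oh(D\sqrt w)$. The other case contributes $2^{-\Omega(D)}\cdot\Oh(DU^\eps)=o(1)$ to the expected time.

\begin{theorem}
\label{thm:space}
Let $w^3\le D\le U^{1-\eps}$, and fix good hash functions for the stash. The sketch of this section takes at most $(1+\eps)\log\binom UD$ bits and has worst-case insertion time $\Oh(\sqrt{\log U})$. Any fixed set of at most $D$ keys is recovered from it with probability $1-2^{-\Omega(D)}$, in expected time $\Oh(D\sqrt{\log U})$.
\end{theorem}

\section{Distinguishing $S\setminus T$ and $T\setminus S$}
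\label{sec:signs}

The sketch of Theorem~\ref{thm:main} can also report the origin of each key, again without error. Assume that only absent keys are inserted and only present keys are deleted. We add two tables of counters modulo $3$, in which an insertion adds $1$ to the cells of its key and a deletion subtracts $1$. The first table consists of three arrays of $D$ counters, each addressed by its own hash function. The second has the cells of $\Sk.W$. It is maintained by $\mathtt{toggleBatch}$ with a sign bit in each token. Now $\mathtt{mask}$ returns a vector in $\Z_3^{b^2}$, and two such vectors are added by table lookup.

Subtract the tables of $T$ from those of $S$, and recover $X=S\sd T$ as before. A private cell of $x\in X$ holds $1$ if $x\in S\setminus T$, and $-1$ otherwise. We read this sign, remove $x$ from $X$ and from the table, and repeat. Since $X$ is known exactly, every sign obtained is correct.

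In the first table this process takes time $\Oh(D)$, and it runs out of private cells prematurely with probability $\Oh(1/D)$ \cite{GM}. In that case we start again with the second table. There it takes time $\Oh(Dw)$ and always finishes, by Lemma~\ref{lem:exp}(i). All bounds of Theorem~\ref{thm:main} are preserved.

\section{Concluding remarks}

In linear space, removing failures altogether costs at most a factor $\Oh(\sqrt{\log U})$ in time compared with an IBLT. This is quadratically less than Proposition~\ref{prop:local} allows without buffering. We have not achieved constant insertion time, and we do not know whether it is possible. The exponent $1/2$ is the best that our algorithm gives: with walks of length $\ell\le w$, each key needs $\Theta(w/\ell)$ time to create its tokens and $\Theta(\ell)$ time to move them.

The results are asymptotic, and our constants are far too large for practical use. We also leave open whether the bounds of Theorem~\ref{thm:main} can be met by an explicit construction, with hash functions that themselves fit in $\Oh(D)$ words, or with worst-case decoding time $D\polylog U$.

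\appendix
\section{Computing BCH syndromes in batches}

Both ingredients are standard. First, our lookup tables allow multiplication in $GF(2^w)$ in constant time. Cut each operand into $\Oh(1)$ pieces of at most $\eps w/4$ bits. For each pair of positions, tabulate the field product of all possible pieces in those positions. By distributivity, any product is the XOR of $\Oh(1)$ table entries.

Second, for keys $x_1,\dots,x_r$ we have the identity of formal power series
\[
\sum_{j=1}^r\frac1{1-x_jz}=\sum_{i\ge0}\Bigl(\sum_{j=1}^rx_j^i\Bigr)z^i.
\]
Add the fractions on the left along a balanced binary tree. The resulting denominator has constant term $1$, so Newton iteration expands the sum up to $z^{2r}$. With fast polynomial multiplication, all this takes $r(\log r)^{\Oh(1)}$ field operations \cite[Chapters 8--10]{GG} and yields the syndrome of the $r$ keys.

For $r=\Theta(w)$, we cut a list of $\Oh(D)$ keys into groups of at most $r$ and add their syndromes. This takes time $D(\log w)^{\Oh(1)}=\Oh(D\sqrt w)$ and $r(\log r)^{\Oh(1)}=\Oh(D)$ words.

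\end{document}
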